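\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\res}{res}
\newcommand{\Db}{\mathrm{D^b}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\M}{\mathsf{M}}
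\newcommand{\N}{\mathsf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Wall crossings are iterated mutations]{Wall crossings of magic windows are iterated Iyama--Wemyss mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a generic quasi-symmetric representation of a connected reductive group $G$. Every magic window defines a noncommutative crepant resolution (NCCR) of $X/\!\!/G$. Hara and Hirano related the NCCRs on the two sides of a wall by operations called exchanges, and showed that these are Iyama--Wemyss mutations if $G$ is a torus. We prove, for every $G$, that the wall-crossing equivalence is a composition of Iyama--Wemyss mutation functors. Hence all these NCCRs are connected by mutations. The mutations are taken at an explicit increasing chain of summands, and no factorization of the equivalence is shorter. A single summand, which suffices for tori, does not suffice for $\mathrm{GL}_2$. The result does not require a generic GIT stability condition, and a version for tilting modules holds even if $X$ is not generic.
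\end{abstract}

\maketitle

\section{Introduction}

\subsection{Backgrounds}
The mutation of Iyama and Wemyss \cite{IW} plays the role of a flop for the noncommutative crepant resolutions (NCCRs) of Van den Bergh \cite{V1}. It turns one NCCR into another and comes with a derived equivalence. A large supply of NCCRs is provided by quasi-symmetric representations of reductive groups \cite{SV1}. They depend on a parameter, and Halpern-Leistner and Sam \cite{HLS} attached a derived equivalence to each wall in the parameter space.

Hara and Hirano \cite{HH} compared these two sources of equivalences. For a torus they proved that a wall crossing is an iterated mutation at one fixed summand \cite[Theorems 1.3 and 1.4]{HH}. For a general connected reductive group, their main theorem \cite[Theorem 1.2]{HH} says that the equivalence is given by a tilting module, and that the two sides are related by iterated \emph{exchanges}. An exchange is a weaker operation than a mutation: it need not produce an NCCR, and no derived equivalence is attached to it. Other results on connecting higher dimensional NCCRs by mutations include \cite{Ha} for Mukai flops and \cite{To} for toric singularities with class group of rank one.

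This paper replaces exchanges by mutations for all connected reductive groups. Sections \ref{s:mut} and \ref{s:win} fix the setting, and Section \ref{s:main} states the results.

\subsection{Mutations of modifying modules}\label{s:mut}
Let $R$ be a finitely generated normal Gorenstein domain over a field, and put $(-)^*=\Hom_R(-,R)$. A nonzero reflexive module $M$ \emph{gives an NCCR} if $\End_R(M)$ is maximal Cohen--Macaulay and has finite global dimension. We write $M\sim M'$ if $\add M=\add M'$. In that case we identify the module categories of $\End(M)$ and $\End(M')$ by the canonical Morita equivalence.

Suppose that $M=N\oplus K$ gives an NCCR and $N\neq0$. Let $f\colon K\to N'$ be a left $(\add N)$-approximation: $N'\in\add N$, and every map $K\to N$ factors through $f$. The \emph{left mutation} of $M$ at $N$ is
\[
\mu_N^-(M)=N\oplus(\Ker f^*)^*,
\]
and the \emph{right mutation} is $\mu_N(M)=\mu^-_{N^*}(M^*)^*$. Up to $\sim$, they depend only on $\add M$ and $\add N$. Their $k$-th iterates are written $\mu_N^{-k}$ and $\mu_N^k$. As in \cite{IW,HH}, the module $K$ may be decomposable. By \cite[Theorems 6.8 and 6.10]{IW}, $\mu_N^-(M)$ gives an NCCR, and
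\begin{equation}\label{eq:IW}
\Hom_R(M,N)\oplus\Cok\Hom_R(M,f)
\end{equation}
is a tilting $\End_R(M)$-module of projective dimension at most one with endomorphism ring $\End_R(\mu_N^-(M))$. Taking $\RHom$ from this module defines the \emph{mutation functor}
\[
\Phi_N\colon\Db(\fmod\End_R(M))\xrightarrow{\sim}\Db(\fmod\End_R(\mu^-_N(M))).
\]

\subsection{Quasi-symmetric representations and wall crossing}\label{s:win}
Let $G$ be a connected reductive group with weight lattice $\M$ and Weyl group $W$; see Section \ref{s:not} for conventions. Throughout, $X$ is a representation of $G$ whose weights $\beta_1,\dots,\beta_d$ span $\M_\bR$, and $X$ is \emph{quasi-symmetric}: the weights on each line through the origin add up to zero. For $\delta\in\M_\bR^W$ put
\[
\Delta_\delta=\delta+\sum_{i=1}^d\,[0,\tfrac12]\,\beta_i,\qquad
\cC_\delta=\{\chi\in\M^+\mid\chi+\rho\in\Delta_\delta\}.
\]
Write $P_\chi=V(\chi)\otimes\cO_X$ and $\cT_\delta=\bigoplus_{\chi\in\cC_\delta}P_\chi$. The \emph{window} is $\cM_\delta=\thick(\cT_\delta)\subset\Db(\coh[X/G])$. The algebra $\Lambda_\delta=\End(\cT_\delta)$ is finite over $R=\Bbbk[X]^G$ and has finite global dimension (\cite{SV1}, see also \cite[Section 5.3]{SV2}). Thus $\RHom(\cT_\delta,-)$ identifies $\cM_\delta$ with $\Db(\fmod\Lambda_\delta)$. Put
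\[
T_{\delta,\delta'}=\Hom(\cT_\delta,\cT_{\delta'}),\qquad
\Phi_{\delta,\delta'}=\RHom_{\Lambda_\delta}(T_{\delta,\delta'},-)\colon\Db(\fmod\Lambda_\delta)\to\Db(\fmod\Lambda_{\delta'}).
\]

We call $\delta$ \emph{regular} if $\chi+\rho$ is an interior point of $\Delta_\delta$ for every $\chi\in\cC_\delta$. This is the $\rho$-shifted form of the condition in \cite{HLS} that the boundary of the window polytope has no lattice point, and $\cM_\delta$ is then called a \emph{magic window}. All regular $\delta$ have the same $\#\cC_\delta$ (Lemma \ref{segment}), and we assume that this number is not zero. A pair $(\delta,\delta')$ is \emph{neighbouring} if the segment $[\delta,\delta']$ has an interior point $\delta_0$ such that all its other points are regular. The adjacent pairs of \cite{HH} are neighbouring, but we also allow several walls to meet at $\delta_0$.

There are two genericity conditions in this subject. First, $X$ is \emph{generic} if the points with closed orbit and trivial stabilizer form the complement of a subset of codimension at least two. In this case taking invariants is an equivalence from $G$-equivariant reflexive sheaves on $X$ to reflexive $R$-modules \cite[Lemma 3.3]{SV1}. Putting
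\[
M(\chi)=(V(\chi)\otimes\Bbbk[X])^G,\qquad M_\delta=\bigoplus_{\chi\in\cC_\delta}M(\chi),
\]
we get $\Lambda_\delta=\End_R(M_\delta)$ and $T_{\delta,\delta'}=\Hom_R(M_\delta,M_{\delta'})$. Moreover $R$ is Gorenstein, and $M_\delta$ gives an NCCR for regular $\delta$ (\cite[Section 1.6]{SV1}, \cite[Theorem 4.6]{V2}).

Second, $\ell\in\M_\bR^W$ is \emph{generic} if it is parallel to no facet of $\Delta_0$. Then, for regular $\delta$, restriction to $\X=[X^{\rm ss}(\ell)/G]$ is an equivalence $\res\colon\cM_\delta\to\Db(\coh\X)$ \cite[Theorem 3.2]{HLS}. If $\ell=\delta'-\delta$ is generic, the \emph{window equivalence} $\res^{-1}\circ\res\colon\cM_\delta\to\cM_{\delta'}$ corresponds to $\Phi_{\delta,\delta'}$ \cite[Theorem 4.3]{HH}. A generic $\ell$ need not exist.

\subsection{Main results}\label{s:main}
Let $(\delta,\delta')$ be a neighbouring pair, so that $\cC_{\delta'}\subset\cC_{\delta_0}$. For $\chi\in\cC_{\delta_0}$, let $\sigma_\chi\subset\N_\bR$ be the outer normal cone of $\Delta_{\delta_0}$ at $\chi+\rho$. Choose $\lambda$ in its relative interior and put
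\begin{equation}\label{eq:p}
p(\chi)=\dim X^{\lambda>0}-\dim\g^{\lambda>0}-\dim\sigma_\chi .
\end{equation}
This integer does not depend on $\lambda$. Set
\[
m=\max_{\chi\in\cC_{\delta'}}p(\chi),\qquad
N_k=\bigoplus_{\chi\in\cC_{\delta'},\ p(\chi)<k}M(\chi)\quad(k\geq1).
\]

\begin{thm}[\ref{tilting chain}, \ref{main}, \ref{bundles}]\label{intro main}
Let $X$ be a generic quasi-symmetric representation of a connected reductive group, and let $(\delta,\delta')$ be a neighbouring pair.
\begin{enumerate}
\item For $\chi\in\cC_{\delta'}$, the projective dimension of $\Hom_R(M_\delta,M(\chi))$ over $\Lambda_\delta$ is $p(\chi)$. It is zero exactly when $\chi\in\cC_\delta\cap\cC_{\delta'}$.
\item Starting from $M_0=M_\delta$, the mutations $M_k=\mu^-_{N_k}(M_{k-1})$ are defined for $1\le k\le m$, and
\[
M_{\delta'}\sim\mu^-_{N_m}\cdots\mu^-_{N_2}\mu^-_{N_1}(M_\delta),\qquad
\Phi_{\delta,\delta'}\cong\Phi_{N_m}\circ\cdots\circ\Phi_{N_2}\circ\Phi_{N_1}.
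\]
The functor $\Phi_{N_k}$ is given by the tilting module $\Hom_R(M_{k-1},M_k)$.
\item Every expression of $\Phi_{\delta,\delta'}$ as a composition of mutation functors and their inverses has at least $m$ factors.
\item If $\ell=\delta'-\delta$ is generic, each $M_k$ is the module of sections of a tilting bundle on $\X$, and the composition in $(2)$ corresponds to the window equivalence.
\end{enumerate}
\end{thm}

In the notation of \cite{HH}, the first term of \eqref{eq:p} is $d_F^+$. So $p(\chi)$ takes the place of the number of exchanges in \cite[Theorem 1.2\,(3)]{HH}, which is $d_F^++\dim G/B-1$. For an adjacent pair and a torus, all $N_k$ are equal and $m=d_F^+-1$, and we recover the toric theorems of \cite{HH}.

\begin{cor}[\ref{any pair}]\label{intro cor}
Let $X$ be generic. For any two regular $\delta$ and $\delta'$, the module $M_{\delta'}$ is obtained from $M_\delta$, up to $\sim$, by iterated left mutations, and $\Phi_{\delta,\delta'}$ is the composition of the corresponding mutation functors.
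\end{cor}

If $X$ is not generic, the same statements hold with mutations of tilting $\Lambda_\delta$-modules in place of mutations of $R$-modules (Theorem \ref{tilting chain} and Corollary \ref{any pair}). On the other hand, the use of varying summands cannot be avoided.

\begin{thm}[\ref{one summand}, \ref{nonperiodic}]
Let $X$ be generic and $(\delta,\delta')$ neighbouring.
\begin{enumerate}
\item $\Phi_{\delta,\delta'}$ is an iterate of the mutation functor at the common summand $N_1$ if and only if $p$ is constant on $\cC_{\delta'}\setminus\cC_\delta$.
\item For $G=\mathrm{GL}_2$ there is an example, with $(\delta,\delta')$ adjacent, in which the iterated mutations of $M_\delta$ at $N_1$ are not periodic and never reach $M_{\delta'}$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{intro main} has three steps. The first is an explicit formula for the wall crossing on generators (Theorem \ref{complex}). The arguments in \cite{SV1,HLS,HH} use one induced Koszul complex at a time, and the terms of such a complex may lie outside both windows. We combine the Koszul complexes of all faces of $\sigma_\chi$, and the unwanted terms cancel. The model is the complex of Cabanes and Rickard for Alvis--Curtis duality \cite{CaR}. The formula shows that the wall crossing is triangular with respect to inclusion of normal cones, with the shifts $[p(\chi)]$ on the diagonal. The second step shows that $p$ is monotone for this order (Proposition \ref{monotone}). This is easy for a torus, but in general it uses invariant theory, because roots enter \eqref{eq:p} with a negative sign. The third step converts such a triangular equivalence into mutations (Section \ref{s:2}). It follows the idea of decomposing a perverse equivalence of Chuang and Rouquier \cite{ChR} into elementary ones. Perversity of wall-crossing functors for quantized symplectic resolutions is due to Losev \cite{Lo}.

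\subsection{Notation}\label{s:not}
The field $\Bbbk$ is algebraically closed of characteristic zero. Fix a maximal torus and a Borel subgroup $\bT\subset B\subset G$, with the roots of $B$ negative. The lattices of characters and cocharacters of $\bT$ are $\M$ and $\N$, the set of dominant weights is $\M^+$, the half sum of the positive roots is $\rho$, and the longest element of $W$ is $w_0$. We write $V(\chi)$ for the irreducible representation of highest weight $\chi$, and $\Bbbk_\chi$ for the character $\chi$ of $B$. For a representation $Y$ and $\lambda\in\N_\bR$, the subspace $Y^{\lambda>0}$ is the sum of the weight spaces whose weights are positive on $\lambda$, and similarly for other inequalities. The relative interior of a convex set $\sigma$ is $\sigma^\circ$. Modules are finitely generated right modules.

\section{Mutations of tilting and modifying modules}\label{s:2}

\subsection{Silting objects}
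Let $\Lambda$ be a finite algebra over a finitely generated commutative $\Bbbk$-algebra $R$, and let $\cD$ be the category of perfect complexes over $\Lambda$. Its Hom spaces are finite over $R$, so approximations by $\add U$ exist for all $U\in\cD$. An object $U$ is \emph{presilting} if $\Hom(U,U[i])=0$ for $i>0$, and \emph{silting} if in addition $\thick(U)=\cD$. A \emph{tilting module} is a module that is a silting object. We use three facts from \cite[Lemma 2.15, Theorems 2.18 and 2.31]{AI}, where $*$ denotes extensions.
\begin{itemize}
\item[(S1)] If $U$ is presilting, every object of $\thick(U)$ is a summand of an object of $\add U[-l]*\add U[1-l]*\cdots*\add U[l]$ for some $l$.
\item[(S2)] If $U\oplus U'$ is presilting and $U'\in\thick(U)$, then $U'\in\add U$.
\item[(S3)] If $E\oplus A$ is silting and $A'$ is the cone of a left $(\add E)$-approximation of $A$, then $E\oplus A'$ is silting.
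\end{itemize}

The next lemma is a special case of silting reduction \cite{IY}. We include the short proof.

\begin{lem}\label{unique}
Suppose that $U\oplus A$ and $U\oplus A'$ are presilting, and that $A\cong A'$ in $\cD/\thick(U)$. Then $U\oplus A\sim U\oplus A'$.
\end{lem}

\begin{proof}
Put $\cU=\thick(U)$, and let $\cU^+$ be the extension closure of the $\add U[-j]$ with $j\ge0$. Let $A_1,A_2\in\{A,A'\}$ and $i>0$. By (S1), every map from $A_1$ to an object of $\cU$ factors through an object of $\cU^+$. Also $\Hom(\cU^+,A_2[i])=0$. We claim that
\[
\Hom_\cD(A_1,A_2[i])\to\Hom_{\cD/\cU}(A_1,A_2[i])
\]
is bijective. A map in the kernel factors through $\cU$, hence through $\cU^+$, so it is zero. A map in the quotient is given by a roof $A_1\leftarrow Y\to A_2[i]$, and we may arrange that the cone $Y'$ of $Y\to A_1$ lies in $\cU^+$. As $\Hom(Y'[-1],A_2[i])=0$, the map $Y\to A_2[i]$ factors through $A_1$. This proves the claim.

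Up to isomorphism the target does not depend on the choice of $A_1$ and $A_2$, and the source vanishes if $A_1=A_2$. Hence $U\oplus A\oplus A'$ is presilting. Since $\thick(U\oplus A)=\thick(U\oplus A')$, the lemma follows from (S2).
\end{proof}

\subsection{Triangular tilting modules}

\begin{prop}\label{criterion}
Let $\Lambda=Q_1\oplus\dots\oplus Q_n$ with $Q_j\neq0$, and put $\cD_j=\thick(Q_1,\dots,Q_j)$. Let $T=T_1\oplus\dots\oplus T_n$ be a tilting module, and let $p_1\le\dots\le p_n=m$ be integers such that
\[
T_j\cong Q_j[p_j]\quad\text{in }\cD/\cD_{j-1}\qquad(1\le j\le n).
\]
Then $p_1=0$ and $\pd T_j\le p_j$. There are tilting modules $T^0=\Lambda,T^1,\dots,T^m\sim T$ and, for $1\le k\le m$, decompositions
\[
T^{k-1}=E_k\oplus A_k,\qquad T^k=E_k\oplus A_k',\qquad E_k\sim\bigoplus_{p_j<k}T_j,
\]
together with exact sequences
\begin{equation}\label{eq:exchange}
0\to A_k\to E_k'\to A_k'\to0,\qquad E_k'\in\add E_k.
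\end{equation}
\end{prop}

\begin{proof}
Since $T_1\cong Q_1[p_1]$ is a nonzero module, $p_1=0$. Put $Q_j^0=Q_j$. Given the objects $Q_j^{k-1}$, put $E_k=\bigoplus_{p_j<k}Q_j^{k-1}$. If $p_j<k$, put $Q_j^k=Q_j^{k-1}$. If $p_j\ge k$, let $Q_j^k$ be the cone of a left $(\add E_k)$-approximation of $Q_j^{k-1}$. By (S3), each $T^k=\bigoplus_jQ_j^k$ is silting. Summing over the $j$ with $p_j\geq k$ gives triangles
\begin{equation}\label{eq:triangle}
A_k\to E_k'\to A'_k\to A_k[1].
\end{equation}

If $p_j\ge k$, only indices smaller than $j$ occur in $E_k$. Induction on $k$ therefore shows that $Q_j^k\in\cD_j$, and that $Q_j^k\cong Q_j[\min(k,p_j)]$ in $\cD/\cD_{j-1}$. In particular $Q_j^m\cong T_j$ in $\cD/\cD_{j-1}$. The hypothesis also gives $\thick(T_1,\dots,T_j)=\cD_j$. So Lemma \ref{unique} and induction on $j$ yield
\begin{equation}\label{eq:add}
Q_1^m\oplus\dots\oplus Q_j^m\sim T_1\oplus\dots\oplus T_j .
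\end{equation}
Thus $T^m\sim T$. Since $Q_j^{k-1}=Q_j^m$ for $p_j<k$, we also get $E_k\sim\bigoplus_{p_j<k}T_j$.

Both $T^0$ and $T^m$ are modules. By \eqref{eq:triangle} and ascending induction, no $T^k$ has cohomology in positive degrees. By \eqref{eq:triangle} and descending induction, no $T^k$ has cohomology in negative degrees. Hence the $T^k$ are tilting modules, and the triangles are short exact sequences. These show that $\pd T^k\le k$. Finally $T_j\in\add T^{p_j}$ by \eqref{eq:add}.
\end{proof}

Keep this notation and put $\Lambda_k=\End_\Lambda(T^k)$. By \eqref{eq:exchange} we have $\Ext^{>0}(T^{k-1},T^k)=0$, and $\Hom(T^{k-1},T^k)$ is a tilting $\Lambda_{k-1}$-module of projective dimension at most one with endomorphism ring $\Lambda_k$. The evaluation map $\Hom(T^{k-1},T^k)\otimes^{\mathbf L}_{\Lambda_{k-1}}T^{k-1}\to T^k$ is a map of complexes of bimodules. It is an isomorphism because it is the counit of an equivalence. Therefore
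\begin{equation}\label{eq:compose}
\RHom_\Lambda(T^k,-)\cong\RHom_{\Lambda_{k-1}}(\Hom(T^{k-1},T^k),-)\circ\RHom_\Lambda(T^{k-1},-).
\end{equation}

\subsection{From tilting modules to modifying modules}

\begin{prop}\label{translation}
In Proposition \ref{criterion}, assume that $R$ is a normal Gorenstein domain, that $\Lambda=\End_R(M)$ where $M$ gives an NCCR, and that $T_j=\Hom_R(M,L_j)$ with $L_j$ reflexive. Put $N_k=\bigoplus_{p_j<k}L_j$. Then $T^k\cong\Hom_R(M,M_k)$ for reflexive modules $M_k$ such that
\[
M_0=M,\qquad M_k\sim\mu^-_{N_k}(M_{k-1}),\qquad M_m\sim L_1\oplus\dots\oplus L_n .
\]
Moreover $\Phi_{N_k}\cong\RHom(\Hom_R(M_{k-1},M_k),-)$ and $\RHom(T,-)\cong\Phi_{N_m}\circ\dots\circ\Phi_{N_1}$.
\end{prop}

\begin{proof}
The kernel of a map of reflexive modules is reflexive. So \eqref{eq:exchange} and descending induction show that each $T^k$ is reflexive over $R$. The functor $\Hom_R(M,-)$ is an equivalence from reflexive $R$-modules to $\Lambda$-modules that are reflexive over $R$ \cite[Lemma 2.5]{IW}. This defines $M_k$. It also gives decompositions $M_{k-1}=N\oplus K$ and $M_k=N\oplus K'$ with $N\sim N_k\ne0$, and it turns \eqref{eq:exchange} into a complex
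\[
0\to K\xrightarrow{f}N'\to K'\to0,\qquad N'\in\add N.
\]
At a prime of height at most one all these modules and $M$ are free, so the complex is split exact there. Hence the map $K'^*\to\Ker f^*$ of reflexive modules is an isomorphism. Since $\Ext^1(A_k',E_k)=0$, the map $f$ is a left $(\add N)$-approximation. Thus $M_k=\mu_N^-(M_{k-1})$, and by induction each $M_k$ gives an NCCR.

Since $\Ext^1(T^{k-1},A_k)=0$, the cokernel of $\Hom_R(M_{k-1},f)$ is $\Hom_R(M_{k-1},K')$. So the module \eqref{eq:IW} is $\Hom_R(M_{k-1},M_k)=\Hom_\Lambda(T^{k-1},T^k)$. The last assertion follows from \eqref{eq:compose}.
\end{proof}

\section{Quasi-symmetric representations and normal cones}\label{s:3}

In this section $X$ need not be generic. Fix any $\delta_0\in\M_\bR^W$ and put $\Delta=\Delta_{\delta_0}$.

\subsection{Combinatorial structure of $\Delta$}
For $y\in\Delta$, let $\sigma(y)$ be the cone of all $\lambda\in\N_\bR$ whose maximum on $\Delta$ is attained at $y$. Thus $\sigma_\chi=\sigma(\chi+\rho)$. Since $\Delta$ is a zonotope, these cones are the closed faces of the hyperplane arrangement defined by the nonzero $\beta_i$. For such a cone $\sigma$, and for a set $S$ of indices, put
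\[
I_\sigma=\{i\mid\beta_i>0\text{ on }\sigma^\circ\},\qquad\beta_S=\sum_{i\in S}\beta_i,\qquad\beta_\sigma=\beta_{I_\sigma}.
\]
The span $\bR\sigma$ is the common kernel of the weights vanishing on $\sigma$. By quasi-symmetry $\beta_{-\sigma}=-\beta_\sigma$, and a weight that is negative on $\sigma^\circ$ is a negative multiple of some $\beta_i$ with $i\in I_\sigma$. Hence
\begin{equation}\label{eq:cone}
\sigma=\{\lambda\in\bR\sigma\mid\pair{\beta_i}{\lambda}\ge0\text{ for all }i\in I_\sigma\},
\end{equation}
and $\sigma^\circ$ is given by the strict inequalities. The maximum and minimum of $\lambda\in\sigma$ on $\Delta$ are $\pair{\delta_0\pm\frac12\beta_\sigma}{\lambda}$.

\begin{lem}\label{subtract}
Let $y\in\Delta$, $\sigma=\sigma(y)$ and $S\subset I_\sigma$. Then $y-\beta_S\in\Delta$. Every $\xi\in\sigma(y-\beta_S)$ satisfies
\[
\xi\in\bR\sigma,\qquad\pair{\beta_i}{\xi}\le0\ \ (i\in S),\qquad\pair{\beta_i}{\xi}\ge0\ \ (i\in I_\sigma\setminus S).
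\]
Moreover $\sigma(y-\beta_S)=-\sigma$ if and only if $S=I_\sigma$.
\end{lem}

\begin{proof}
On each line $L$ spanned by a weight, choose a half-line that is nonnegative on $\sigma$, and let $b_L$ be the sum of the weights on it. Quasi-symmetry gives $\Delta=\delta_0+\sum_L[-\frac12,\frac12]b_L$. The point $y$ is in the relative interior of the face with normal cone $\sigma$. So $y=\delta_0+\sum_Lt_Lb_L$, where $|t_L|<\frac12$ if $L$ vanishes on $\sigma$, and $t_L=\frac12$ otherwise.

Subtracting $\beta_S$ changes only the coefficients of the second kind, and the new coefficients $t'_L$ lie in $[-\frac12,\frac12]$. Thus $y-\beta_S\in\Delta$. A vector $\xi$ lies in $\sigma(y-\beta_S)$ if and only if $t'_L=\frac12\operatorname{sign}\pair{b_L}{\xi}$ whenever $\pair{b_L}{\xi}\neq0$. This forces $\xi\in\bR\sigma$. If $\beta_i\in L$, then $t_L'<\frac12$ for $i\in S$ and $t'_L>-\frac12$ for $i\in I_\sigma\setminus S$, which gives the inequalities. If $S=I_\sigma$, all coefficients of the second kind become $-\frac12$, and the normal cone is $-\sigma$. The converse follows by applying the inequalities to $\xi\in-\sigma^\circ$.
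\end{proof}

For $y\in\Delta$ and a root $\alpha$ we have $s_\alpha y\in\Delta$. Therefore
\begin{equation}\label{eq:root}
\pair{y}{\alpha^\vee}\pair{\alpha}{\lambda}\ge0\qquad\text{for all }\lambda\in\sigma(y).
\end{equation}
In particular, for $\chi\in\cC_{\delta_0}$ the cone $\sigma_\chi$ lies in the dominant chamber. So each root has constant sign on $\sigma_\chi^\circ$, and \eqref{eq:p} is well defined. We will also use that if $\tau$ and $-w\tau$ both lie in the dominant chamber, then $-w\tau=-w_0\tau$; indeed every $W$-orbit has only one dominant element.

The following involution extends the bijection $\mu_{(\delta,\delta')}$ of \cite[Section 3.3]{HH}.

\begin{lem}\label{dagger}
Let $\chi\in\cC_{\delta_0}$, $\sigma=\sigma_\chi$ and $\lambda\in\sigma^\circ$. There are unique $w\in W$ and $\chi^\dagger\in\cC_{\delta_0}$ with
\[
\chi^\dagger+\rho=w(\chi+\rho-\beta_\sigma).
\]
The length of $w$ is $\dim\g^{\lambda>0}$. Moreover $\sigma_{\chi^\dagger}=-w_0\sigma$ and $\chi^{\dagger\dagger}=\chi$.
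\end{lem}

\begin{proof}
Put $y=\chi+\rho-\beta_\sigma$. By Lemma \ref{subtract}, $y\in\Delta$ and $\sigma(y)=-\sigma$. Let $\alpha$ be a positive root. If $\pair\alpha\lambda=0$, then $s_\alpha$ fixes $\beta_\sigma$, and $\pair y{\alpha^\vee}=\pair{\chi+\rho}{\alpha^\vee}>0$. If $\pair\alpha\lambda>0$, then $\pair y{\alpha^\vee}\le0$ by \eqref{eq:root}. Equality would give $s_\alpha y=y$ and so $s_\alpha\lambda\in\sigma$, which is impossible because $s_\alpha\lambda$ is not dominant. Thus $y$ has trivial stabilizer in $W$, and the element $w$ making it dominant has the stated length.

The normal cone at $wy$ is $-w\sigma$. It is dominant, so it equals $-w_0\sigma$. Finally $wy-\beta_{-w\sigma}=w(\chi+\rho)$, so $\chi^{\dagger\dagger}=\chi$.
\end{proof}

\begin{lem}\label{segment}
\begin{enumerate}
\item If $(\delta,\delta')$ is a neighbouring pair with crossing point $\delta_0$, and $\ell=\delta'-\delta$, then
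\[
\cC_{\delta'}=\{\chi\in\cC_{\delta_0}\mid\ell>0\text{ on }\sigma_\chi\setminus\{0\}\},\qquad\cC_\delta=\{\chi^\dagger\mid\chi\in\cC_{\delta'}\}.
\]
\item If $\delta$ and $\delta'$ are regular, then $[\delta,\delta']$ contains only finitely many non-regular points, and $\#\cC_\delta=\#\cC_{\delta'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta_0$ and $\ell$ be arbitrary elements of $\M^W_\bR$, and let $\epsilon>0$ be small. The facet inequalities show that $\cC_{\delta_0\pm\epsilon\ell}$ consists of the $\chi\in\cC_{\delta_0}$ with $\pm\ell\ge0$ on $\sigma_\chi$. For such $\chi$, the point $\chi+\rho$ is interior to $\Delta_{\delta_0\pm\epsilon\ell}$ if and only if $\ell$ has no zero on $\sigma_\chi\setminus\{0\}$. As $\ell$ is $W$-invariant, Lemma \ref{dagger} shows that $\dagger$ interchanges these two sets, and that $\delta_0+\epsilon\ell$ is regular if and only if $\delta_0-\epsilon\ell$ is.

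Regularity is an open condition, and $\cC_\delta$ is locally constant on the regular locus. This gives (1). For (2), we have shown that each point of the line through $\delta$ and $\delta'$ has a punctured neighbourhood in the line whose points are all regular or all non-regular. Which case occurs is locally constant, and at $\delta$ it is the first. So the non-regular points form a closed discrete subset of the line. The equality of cardinalities now follows from (1).
\end{proof}

\subsection{Monotonicity of $p$}
For a representation $Y$ of a connected reductive group $H$, and a real cocharacter $\lambda$ of a maximal torus, put
\[
e(\lambda)=\dim Y^{\lambda>0}-\dim\h^{\lambda>0},\qquad
\eta(\lambda)=\frac12\sum_\beta|\pair\beta\lambda|-\frac12\sum_\alpha|\pair\alpha\lambda|.
\]
Here $\beta$ runs over the weights of $Y$ with multiplicity, and $\alpha$ over the roots of $H$. Both functions depend only on the virtual character $[Y]-[\h]$. Call the pair $(H,Y)$ \emph{positive} if $Y$ is quasi-symmetric and $\eta(\lambda)>0$ for all $\lambda\neq0$. For a subtorus $Z$ of the maximal torus, with centralizer $C_H(Z)$, write
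\[
(H,Y)^Z=(C_H(Z)/Z,\,Y^Z).
\]
The weights and roots of this pair are those of $(H,Y)$ that are trivial on $Z$. The first lemma is a numerical criterion in the spirit of \cite{AVE}.

\begin{lem}\label{stable}
If $(H,Y)$ is positive, then $Y$ has a point with closed orbit and finite stabilizer.
\end{lem}

\begin{proof}
Suppose not. By the Hilbert--Mumford criterion, $Y$ is the union of the finitely many sets $H\cdot Y^{\lambda\ge0}$ with $\lambda$ a nonzero integral cocharacter. So for one such $\lambda$ the map $H\times Y^{\lambda\ge0}\to Y$ is dominant. Its differential is surjective at some point $(1,y)$, that is, $\h y+Y^{\lambda\ge0}=Y$. For $j\ge1$ we have $\h^{\lambda>-j}y\subset Y^{\lambda>-j}$, and hence $\dim Y^{\lambda\le-j}\le\dim\h^{\lambda\le-j}$. The weights of $Y$ add up to zero, and so do the roots. Summing over $j\geq1$ therefore gives $\eta(\lambda)\le0$, a contradiction.
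\end{proof}

\begin{lem}\label{slice}
Suppose that $(H,Y)$ and $(H,Y)^Z$ are positive. Then there is a positive pair $(H',Y')$ with maximal torus $Z$ such that $[Y']-[\h']=[Y]-[\h]$ as virtual characters of $Z$. Its weights and roots are restrictions of weights and roots of $(H,Y)$.
\end{lem}

\begin{proof}
By Lemma \ref{stable}, some $y\in Y^Z$ has closed orbit and finite stabilizer under $C_H(Z)/Z$. By Luna's criterion \cite[Corollaire 1]{Lu2}, the $H$-orbit of a $Z$-fixed point is closed if its orbit under the normalizer of $Z$ is closed. As $C_H(Z)$ has finite index in the normalizer, $Hy$ is closed. By Matsushima's criterion the identity component $H'$ of the stabilizer of $y$ is reductive. The torus $Z$ is maximal in $H'$ because $C_{H'}(Z)/Z$ is finite.

Let $Y'=Y/\h y$ be the slice representation. Then $[Y']=[Y]-[\h]+[\h']$. Quasi-symmetry holds for adjoint representations, and it is preserved by sums, differences and restriction to a subtorus. So $Y'$ is quasi-symmetric. The function $\eta$ of $(H',Y')$ is a restriction of that of $(H,Y)$, so the pair is positive.
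\end{proof}

\begin{lem}\label{rank}
Let $(H,Y)$ be positive. If no root and no nonzero weight vanishes on $\lambda$, then $e(\lambda)\ge\operatorname{rank}H$.
\end{lem}

\begin{proof}
We use induction on the rank $r$. The case $r=0$ is trivial. Let $r=1$. If $H$ is a torus, then $Y$ has a nonzero weight, and hence weights of both signs. Otherwise $H$ is $\mathrm{SL}_2$ or $\mathrm{PGL}_2$. If $e(\lambda)\le0$, then $Y$ has at most one positive weight, so its nontrivial part is zero, standard or adjoint. In each case $\eta(\lambda)\le0$, a contradiction.

Let $r\ge2$. Consider the arrangement formed by the kernels of the roots and nonzero weights, and let $\kappa$ be the chamber containing $\lambda$. For a hyperplane $\Pi$ of the arrangement, let $\eta_\Pi$ be the contribution to $\eta$ of the weights and roots with kernel $\Pi$. It is a real multiple of the absolute value of a linear form defining $\Pi$. Call $\Pi$ positive if this multiple is positive. Some hyperplane is positive, because $\eta=\sum_\Pi\eta_\Pi$.

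We claim that some wall of $\kappa$ is positive. A hyperplane that is not the kernel of a root is positive. So we may assume that all walls of $\kappa$ are kernels of roots, and then $\kappa$ is a Weyl chamber. The arrangement is stable under the Weyl group, so none of its hyperplanes meets an open Weyl chamber. Thus each of them is the kernel of a root, and is conjugate to a wall of $\kappa$. The claim follows.

Let $\Pi$ be a positive wall, let $\lambda'$ be in the relative interior of the facet $\overline\kappa\cap\Pi$, and let $Z$ be the subtorus with real cocharacter space $\Pi$. A weight or root that does not vanish on $\Pi$ is nonzero at $\lambda'$ and has the same sign at $\lambda$. Hence $e(\lambda)-e(\lambda')$ is the value at $\lambda$ of the function $e$ of $(H,Y)^Z$. That pair is positive of rank one, so $e(\lambda)-e(\lambda')\ge1$. The induction hypothesis, applied to the pair of Lemma \ref{slice}, gives $e(\lambda')\ge r-1$.
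\end{proof}

For $\chi\in\cC_{\delta_0}$, let $Z_\chi\subset\bT$ be the subtorus with real cocharacter space $\bR\sigma_\chi$.

\begin{lem}\label{occupied}
For every $\chi\in\cC_{\delta_0}$, the pair $(G,X)^{Z_\chi}$ is positive.
\end{lem}

\begin{proof}
Quasi-symmetry is clear. Put $\sigma=\sigma_\chi$, and let $F$ be the face of $\Delta$ containing $\chi+\rho$ in its relative interior. It is a translate of $\sum_{\beta_i\perp\sigma}[0,\frac12]\beta_i$. Let $v$ be the longest element of the Weyl group of $C_G(Z_\chi)$. It fixes $\sigma$ pointwise, so $v(\chi+\rho)\in F^\circ$ as well. It is enough to check positivity at $\xi\in\N_\bR\setminus\bR\sigma$ that are dominant for $C_G(Z_\chi)$. Such a $\xi$ is not constant on $F$. Comparing its range on $F$ with its values at two points of $F^\circ$ gives
\[
\frac12\sum_{\beta_i\perp\sigma}|\pair{\beta_i}\xi|>\pair{\chi+\rho-v(\chi+\rho)}\xi\ge\pair{\rho-v\rho}\xi=\frac12\sum_{\alpha\perp\sigma}|\pair\alpha\xi|.\qedhere
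\]
\end{proof}

\begin{prop}\label{monotone}
If $\psi,\chi\in\cC_{\delta_0}$ and $\sigma_\psi\subset\sigma_\chi$, then $p(\psi)\le p(\chi)$.
\end{prop}

\begin{proof}
Put $(H,Y)=(G,X)^{Z_\psi}$ and $Z=Z_\chi/Z_\psi$. Then $(H,Y)^Z=(G,X)^{Z_\chi}$, and both pairs are positive by Lemma \ref{occupied}. Let $(H',Y')$ be the pair of Lemma \ref{slice}, and let $\lambda\in\sigma_\chi^\circ$. A weight or root of $(G,X)$ that is nonzero on $\sigma_\psi^\circ$ has the same sign at $\lambda$. Hence
\[
p(\chi)-p(\psi)=e(\lambda)-\dim Z,
\]
where $e$ is computed for $(H,Y)$, or equivalently for $(H',Y')$. A weight or root of $(G,X)$ that vanishes at $\lambda$ vanishes on all of $\sigma_\chi$. So Lemma \ref{rank} applies to $(H',Y')$ and gives $e(\lambda)\ge\dim Z$.
\end{proof}

\subsection{Complexes associated to normal cones}
Fix $\chi\in\cC_{\delta_0}$ and put $\sigma=\sigma_\chi$. Let $\pi\colon[X/B]\to[X/G]$ be the projection. By the Borel--Weil--Bott theorem, for $\gamma\in\M$,
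\begin{equation}\label{eq:bott}
\mathbf R\pi_*(\Bbbk_\gamma\otimes\cO_X)\cong
\begin{cases}
P_\varphi[-\operatorname{length}(w)]&\text{if }w(\gamma+\rho)=\varphi+\rho\text{ with }\varphi\in\M^+,\\
0&\text{if $\gamma+\rho$ has nontrivial stabilizer in }W.
\end{cases}
\end{equation}

For a face $\tau$ of $\sigma$ and $\lambda\in\tau^\circ$, put $X_\tau=X^{\lambda\le0}$ and $U_\tau=(X^*)^{\lambda<0}$. Both are $B$-stable because $\lambda$ is dominant. The space $U_\tau$ is spanned by the coordinates of weights $-\beta_i$ with $i\in I_\tau$, and its zero locus is $X_\tau$. So the $B$-equivariant Koszul complex
\[
K_{\chi,\tau}=\Bbbk_\chi\otimes{\textstyle\bigwedge}^\bullet U_\tau\otimes\cO_X,
\]
with $\bigwedge^j$ in degree $-j$, resolves $\Bbbk_\chi\otimes\cO_{X_\tau}$. If $\tau\subset\tau'$, then $U_\tau\subset U_{\tau'}$, and $K_{\chi,\tau}$ is a subcomplex of $K_{\chi,\tau'}$. Orient the faces of $\sigma$. These inclusions, multiplied by the incidence signs, form a double complex
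\[
K_{\chi,0}\to\bigoplus_{\dim\tau=1}K_{\chi,\tau}\to\bigoplus_{\dim\tau=2}K_{\chi,\tau}\to\dots\to K_{\chi,\sigma}.
\]
Let $D_\chi$ be its total complex, with $K_{\chi,0}=\Bbbk_\chi\otimes\cO_X$ in degree zero, and put
\[
C_\chi=\mathbf R\pi_*D_\chi .
\]
The projection $D_\chi\to K_{\chi,0}$ induces a morphism $c_\chi\colon C_\chi\to P_\chi$.

\begin{thm}\label{complex}
\begin{enumerate}
\item The cone of $c_\chi$ is an iterated extension of shifts of the objects $\mathbf R\pi_*K_{\chi,\tau}$, where $\tau$ is a nonzero face of $\sigma_\chi$.
\item $C_\chi$ is an iterated extension of one copy of $P_{\chi^\dagger}[p(\chi)]$ and of shifts of objects $P_{\psi^\dagger}$, where $\psi\in\cC_{\delta_0}$ and $\sigma_\psi$ is a proper face of $\sigma_\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) holds by construction. For (2), filter $D_\chi$ by exterior degree. The $j$-th subquotient is $\Bbbk_\chi\otimes J_j\otimes\cO_X[j]$, where $J_j$ is the complex of finite dimensional $B$-modules with terms $J_j^q=\bigoplus_{\dim\tau=q}\bigwedge^jU_\tau$. As a complex of $\bT$-modules, $J_j$ is a direct sum over the exterior monomials, that is, over the subsets $S\subset I_\sigma$ with $j$ elements. The monomial $S$ has weight $-\beta_S$ and occurs for the faces $\tau$ with $S\subset I_\tau$. By \eqref{eq:cone}, the relative interiors of these faces make up the open subset
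\[
\sigma_S=\{\lambda\in\bR\sigma\mid\pair{\beta_i}\lambda>0\ (i\in S),\ \ \pair{\beta_i}\lambda\ge0\ (i\in I_\sigma\setminus S)\}
\]
of $\sigma$. The summand indexed by $S$ is the cellular complex that computes the compactly supported cohomology $H^*_c(\sigma_S;\Bbbk)$.

A bounded complex of finite dimensional $B$-modules is an iterated extension of its shifted cohomology modules, and these are iterated extensions of characters. Therefore $D_\chi$ is an iterated extension of the objects
\begin{equation}\label{eq:pieces}
\Bbbk_{\chi-\beta_S}\otimes\cO_X[\#S-q],\qquad\text{each taken $\dim H_c^q(\sigma_S;\Bbbk)$ times.}
\end{equation}
Put $y_S=\chi+\rho-\beta_S$, which lies in $\Delta$ by Lemma \ref{subtract}. We claim that
\begin{equation}\label{eq:claim}
H^*_c(\sigma_S;\Bbbk)\neq0\quad\Longrightarrow\quad\sigma(y_S)\subset-\sigma.
\end{equation}
Suppose that $\xi\in\sigma(y_S)$ and $\xi\notin-\sigma$. By Lemma \ref{subtract}, $\xi\in\bR\sigma$. Restrict the inequalities defining $\sigma_S$ to a line $\{\lambda+t\xi\mid t\in\bR\}$ in $\bR\sigma$. By the same lemma, each strict inequality is independent of $t$ or has the form $t<b$, and each weak inequality is independent of $t$ or has the form $t\ge a$. Since $\xi\notin-\sigma$, some $i\in I_\sigma$ has $\pair{\beta_i}\xi>0$, so at least one inequality $t\ge a$ occurs. Thus each nonempty fibre of $\sigma_S\to\bR\sigma/\bR\xi$ is an interval $[a,b)$ with $a\in\bR$ and $b\le\infty$. Such an interval has no compactly supported cohomology. By base change for direct images with compact support, neither has $\sigma_S$. This proves \eqref{eq:claim}.

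Now apply $\mathbf R\pi_*$ to \eqref{eq:pieces}. If $S=I_\sigma$, then $\sigma_S=\sigma^\circ$, whose compactly supported cohomology is $\Bbbk$ in degree $\dim\sigma$. By \eqref{eq:bott} and Lemma \ref{dagger}, this $S$ contributes
\[
P_{\chi^\dagger}[\#I_\sigma-\dim\sigma-\dim\g^{\lambda>0}]=P_{\chi^\dagger}[p(\chi)]\qquad(\lambda\in\sigma^\circ).
\]
Suppose that some $S\neq I_\sigma$ contributes. By \eqref{eq:claim} and Lemma \ref{subtract}, $\sigma(y_S)=-\tau$ for a proper face $\tau$ of $\sigma$. The contribution consists of shifts of $P_\varphi$, where $\varphi+\rho=wy_S$. So $\varphi\in\cC_{\delta_0}$ and $\sigma_\varphi=-w\tau=-w_0\tau$. By Lemma \ref{dagger}, the weight $\psi=\varphi^\dagger$ satisfies $\sigma_\psi=\tau$ and $\psi^\dagger=\varphi$.
\end{proof}

\section{Main results}\label{s:4}

Except in Corollary \ref{any pair}, $(\delta,\delta')$ is a neighbouring pair with crossing point $\delta_0$, and $\ell=\delta'-\delta$. Put
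\[
C=\bigoplus_{\chi\in\cC_{\delta'}}C_\chi,\qquad c=\bigoplus_{\chi\in\cC_{\delta'}} c_\chi\colon C\to\cT_{\delta'} .
\]

\subsection{Wall crossing and tilting equivalence}
The following weight estimate is standard; compare \cite[Section 5]{SV2}.

\begin{lem}\label{orthogonal}
For every $s>0$, the morphism $c$ induces isomorphisms
\[
\RHom(\cT_{\delta_0-s\ell},C)\cong\RHom(\cT_{\delta_0-s\ell},\cT_{\delta'}),\qquad
\RHom(\cT_{\delta'},\cT_{\delta_0+s\ell})\cong\RHom(C,\cT_{\delta_0+s\ell}).
\]
\end{lem}

\begin{proof}
Let $\chi\in\cC_{\delta'}$, let $\tau$ be a nonzero face of $\sigma_\chi$, and let $\lambda\in\tau^\circ$. Then $\pair\ell\lambda>0$ by Lemma \ref{segment}. Let $V$ be a $B$-module whose weights are all positive on $\lambda$. Then
\begin{equation}\label{eq:vanish}
H^*(B,V\otimes\Bbbk[X_\tau])=0.
\end{equation}
Indeed, this is the cohomology of $(\bigwedge^\bullet\mathfrak n^*\otimes V\otimes\Bbbk[X_\tau])^{\bT}$, where $\mathfrak n$ is the Lie algebra of the unipotent radical of $B$, and the weights of $\mathfrak n^*$ and of $\Bbbk[X_\tau]$ are nonnegative on $\lambda$.

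Let $\psi\in\cC_{\delta_0-s\ell}$. By adjunction, $\Ext^*(P_\psi,\mathbf R\pi_*K_{\chi,\tau})$ is the left side of \eqref{eq:vanish} for $V=V(\psi)^*\otimes\Bbbk_\chi$. The maximum of $\lambda$ on $\Delta$ is attained at $\chi+\rho$, and $\psi+\rho\in\Delta-s\ell$. So the value on $\lambda$ of any weight of $V$ is at least
\[
\pair{\chi+\rho}\lambda-\pair{\psi+\rho}\lambda\ge s\pair\ell\lambda>0.
\]

Let $\psi\in\cC_{\delta_0+s\ell}$. The relative canonical bundle of $\pi$ is $\Bbbk_{-2\rho}\otimes\cO_X$, and the dual of $K_{\chi,\tau}$ is a shift of $\Bbbk_{\beta_\tau-\chi}\otimes\cO_{X_\tau}$. By Grothendieck duality, $\Ext^*(\mathbf R\pi_*K_{\chi,\tau},P_\psi)$ is a shift of the left side of \eqref{eq:vanish} for $V=V(\psi)\otimes\Bbbk_{\beta_\tau-\chi-2\rho}$. The minimum of $\lambda$ on $\Delta$ is $\pair{\chi+\rho-\beta_\tau}\lambda$, and $w_0(\psi+\rho)\in\Delta+s\ell$. So the value on $\lambda$ of any weight of $V$ is at least
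\[
\pair{w_0(\psi+\rho)}\lambda-\pair{\chi+\rho-\beta_\tau}\lambda\ge s\pair\ell\lambda>0 .
\]
Both Ext groups therefore vanish, and the lemma follows from Theorem \ref{complex}\,(1).
\end{proof}

For $\chi\in\cC_{\delta'}$ put $T_\chi=\Hom(\cT_\delta,P_\chi)$, so that $T_{\delta,\delta'}=\bigoplus_\chi T_\chi$. Part (2) of the next proposition is \cite[Theorem 4.3\,(1)]{HH} when a generic $\ell$ exists, and the resulting equivalence is constructed in general in \cite[Proposition 5.1]{SV2}. The new information is (1).

\begin{prop}\label{tilting}
\begin{enumerate}
\item For $\chi\in\cC_{\delta'}$ we have $C_\chi\in\cM_\delta$ and $\RHom(\cT_\delta,C_\chi)\cong T_\chi$.
\item $T_{\delta,\delta'}$ is a tilting $\Lambda_\delta$-module with endomorphism ring $\Lambda_{\delta'}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\chi\in\cC_{\delta'}$ and $\sigma_\psi\subset\sigma_\chi$, then $\psi\in\cC_{\delta'}$ and $\psi^\dagger\in\cC_\delta$ by Lemma \ref{segment}. So Theorem \ref{complex}\,(2) shows that $C_\chi\in\cM_\delta$. By induction on $\dim\sigma_\chi$ it also shows that $P_{\chi^\dagger}\in\thick(C)$, whence $\thick(C)=\cM_\delta$. The $P_\psi$ are projective in $\coh[X/G]$, so Lemma \ref{orthogonal} gives (1).

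As $C\in\cM_\delta$, the same lemma gives isomorphisms
\[
\RHom(C,C)\xrightarrow{\sim}\RHom(C,\cT_{\delta'})\xleftarrow{\sim}\RHom(\cT_{\delta'},\cT_{\delta'})=\Lambda_{\delta'}.
\]
They match $f\in\End(C)$ with the unique $f'\in\Lambda_{\delta'}$ such that $cf=f'c$. This is a ring isomorphism, compatible with the actions on $\Hom(\cT_\delta,C)\cong T_{\delta,\delta'}$. Now (2) follows by applying the equivalence $\RHom(\cT_\delta,-)$.
\end{proof}

\subsection{Mutations of modules from magic windows}

\begin{thm}\label{tilting chain}
Let $X$ be quasi-symmetric, not necessarily generic.
\begin{enumerate}
\item $\pd T_\chi=p(\chi)$ for all $\chi\in\cC_{\delta'}$, and $p(\chi)=0$ for some $\chi\in\cC_{\delta'}$.
\item There are tilting modules $T^0=\Lambda_\delta,T^1,\dots,T^m\sim T_{\delta,\delta'}$, related by exact sequences \eqref{eq:exchange} with $E_k\sim\bigoplus_{p(\chi)<k}T_\chi$. The functor $\Phi_{\delta,\delta'}$ is the composition of the $m$ equivalences given by the tilting modules $\Hom(T^{k-1},T^k)$, which have projective dimension at most one.
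\item If $\Phi_{\delta,\delta'}$ is a composition of equivalences given by tilting modules of projective dimension at most one and of inverses of such equivalences, then at least $m$ factors are of the first kind.
\end{enumerate}
\end{thm}

\begin{proof}
List $\cC_{\delta'}$ as $\chi_1,\dots,\chi_n$ so that $(p(\chi_j),\dim\sigma_{\chi_j})$ is nondecreasing in the lexicographic order. Put
\[
p_j=p(\chi_j),\qquad T_j=T_{\chi_j},\qquad Q_j=\Hom(\cT_\delta,P_{\chi_j^\dagger}).
\]
Then $\Lambda_\delta=\bigoplus_jQ_j$ by Lemma \ref{segment}. If $\sigma_{\chi_i}$ is a proper face of $\sigma_{\chi_j}$, then $i<j$ by Proposition \ref{monotone}. By Theorem \ref{complex}\,(2) and Proposition \ref{tilting}, the hypotheses of Proposition \ref{criterion} are satisfied. Together with \eqref{eq:compose}, it gives (2), and it shows that $p_1=0$ and $\pd T_j\le p_j$.

Let $\cO_0$ be the structure sheaf of the origin of $X$, and put $S_j=\Hom(\cT_\delta,V(\chi_j^\dagger)\otimes\cO_0)$. Then $\Hom(Q_i,S_j)$ is $\Bbbk$ for $i=j$ and zero otherwise. Since $T_j\cong Q_j[p_j]$ modulo $\thick(Q_1,\dots,Q_{j-1})$, we get
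\begin{equation}\label{eq:simple}
\Ext^{p_j}_{\Lambda_\delta}(T_j,S_j)\cong\Bbbk .
\end{equation}
This proves (1). It also shows that $H^m(\Phi_{\delta,\delta'}(S_n))\neq0$. A factor of the first kind in (3) raises the top degree of nonzero cohomology by at most one. Its inverse is a derived tensor product with a module, which does not raise the top degree. This proves (3).
\end{proof}

\begin{thm}\label{main}
Let $X$ be generic. Then $N_1=\bigoplus_{\chi\in\cC_\delta\cap\cC_{\delta'}}M(\chi)\neq0$. There are modules $M_0=M_\delta,M_1,\dots,M_m\sim M_{\delta'}$ giving NCCRs, with $N_k\in\add M_{k-1}$ and $M_k\sim\mu^-_{N_k}(M_{k-1})$. Moreover
\[
\Phi_{N_k}\cong\RHom(\Hom_R(M_{k-1},M_k),-),\qquad\Phi_{\delta,\delta'}\cong\Phi_{N_m}\circ\dots\circ\Phi_{N_1},
\]
and no composition of fewer mutation functors and inverses of mutation functors is isomorphic to $\Phi_{\delta,\delta'}$.
\end{thm}

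\begin{proof}
We have $T_\chi=\Hom_R(M_\delta,M(\chi))$. By Theorem \ref{tilting chain}\,(1), $p(\chi)=0$ if and only if this module is projective. This means that $M(\chi)\in\add M_\delta$, or equivalently that $P_\chi\in\add\cT_\delta$. Restriction to the origin shows that this happens exactly for $\chi\in\cC_\delta$. The other assertions follow from Proposition \ref{translation} and Theorem \ref{tilting chain}.
\end{proof}

\begin{cor}\label{any pair}
Let $\delta$ and $\delta'$ be distinct regular points. There are successive points $\delta=\delta^0,\delta^1,\dots,\delta^r=\delta'$ of $[\delta,\delta']$ such that each $(\delta^j,\delta^{j+1})$ is neighbouring, and
\[
\Phi_{\delta,\delta'}\cong\Phi_{\delta^{r-1},\delta^r}\circ\dots\circ\Phi_{\delta^0,\delta^1}.
\]
In particular, if $X$ is generic, $\Phi_{\delta,\delta'}$ is the composition of the functors of a sequence of left mutations leading from $M_\delta$ to $M_{\delta'}$.
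\end{cor}

\begin{proof}
The subdivision exists by Lemma \ref{segment}\,(2). For $A\in\Db(\coh[X/G])$, consider the composition map
\[
\RHom(\cT_{\delta^j},A)\otimes^{\mathbf L}_{\Lambda_{\delta^j}}T_{\delta,\delta^j}\to\RHom(\cT_\delta,A).
\]
It is an isomorphism for $A=\cT_{\delta^j}$, and hence for all $A\in\cM_{\delta^j}$. In particular it is one for the object $C$ attached to $(\delta^j,\delta^{j+1})$. By Lemma \ref{orthogonal} we may replace $C$ by $\cT_{\delta^{j+1}}$ on both sides. So $T_{\delta^j,\delta^{j+1}}\otimes^{\mathbf L}T_{\delta,\delta^j}\cong T_{\delta,\delta^{j+1}}$ as bimodules, and $\Phi_{\delta,\delta^{j+1}}\cong\Phi_{\delta^j,\delta^{j+1}}\circ\Phi_{\delta,\delta^j}$. The last assertion follows from Theorem \ref{main}.
\end{proof}

\begin{cor}\label{one summand}
Let $X$ be generic. Then $\Phi_{\delta,\delta'}$ is an iterate $\Phi_{N_1}^s$ of the mutation functor at $N_1$ if and only if $p$ is constant on $\cC_{\delta'}\setminus\cC_\delta$.
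\end{cor}

\begin{proof}
If $p$ is constant on this set, then $N_1=\dots=N_m$. Conversely, the presentation \eqref{eq:IW} shows that $\Phi_{N_1}$ sends a module killed by the idempotent of $N_1$ to another such module, placed in degree one. If $\chi_j\notin\cC_\delta$, then $\sigma_{\chi_j}\ne0$ and $\chi_j^\dagger\notin\cC_{\delta'}$, so the module $S_j$ in \eqref{eq:simple} is of this kind. Hence $\Phi_{N_1}^s(S_j)$ is concentrated in degree $s$. If $\Phi_{\delta,\delta'}\cong\Phi_{N_1}^s$, then \eqref{eq:simple} forces $p(\chi_j)=s$.
\end{proof}

\subsection{Tilting bundles on the GIT quotient}
Assume now that $\ell$ is generic. Put $\X=[X^{\rm ss}(\ell)/G]$, $\cV_\delta=\res\cT_\delta$ and $\cV_{\delta'}=\res\cT_{\delta'}$. A point $x$ is $\ell$-semistable if and only if $\pair\ell\lambda\ge0$ for every one-parameter subgroup $\lambda$ such that $\lim_{t\to0}\lambda(t)x$ exists.

\begin{thm}\label{bundles}
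Let $X$ and $\ell$ be generic. There are tilting bundles $\cV_0=\cV_\delta,\cV_1,\dots,\cV_m\sim\cV_{\delta'}$ on $\X$ such that
\[
\Gamma(\X,\cV_k)\cong M_k,\qquad\RHom(\cV_k,-)\cong\Phi_{N_k}\circ\RHom(\cV_{k-1},-).
\]
In particular, the window equivalence $\cM_\delta\to\cM_{\delta'}$ corresponds to $\Phi_{N_m}\circ\dots\circ\Phi_{N_1}$.
\end{thm}

\begin{proof}
Let $\chi\in\cC_{\delta'}$, let $\tau$ be a nonzero face of $\sigma_\chi$, and let $\lambda\in\tau^\circ$ be integral. Every point of $X_\tau$ has a limit under $-\lambda$, and $\pair\ell{-\lambda}<0$. So $G\cdot X_\tau$ is unstable, and Theorem \ref{complex}\,(1) gives $\res C\cong\cV_{\delta'}$. Thus the equivalence $\RHom(\cV_\delta,-)\colon\Db(\coh\X)\to\Db(\fmod\Lambda_\delta)$ sends $\cV_{\delta'}$ to $T_{\delta,\delta'}$.

Let $\cV_k$ be the tilting complex corresponding to $T^k$. Then $\cV_0$ and $\cV_m$ are vector bundles. Transport the triangles \eqref{eq:triangle} to $\X$ and take derived fibres at a closed point of $X^{\rm ss}(\ell)$. The two inductions at the end of the proof of Proposition \ref{criterion} show that the fibre of each $\cV_k$ is concentrated in degree zero. So $\cV_k$ is a vector bundle.

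As $X$ is generic, the unstable locus has codimension at least two. Hence $\Gamma(\X,-)$ embeds the vector bundles on $\X$ fully faithfully into the reflexive $R$-modules. Therefore $\Hom_R(M_\delta,\Gamma(\X,\cV_k))\cong T^k$, which gives $\Gamma(\X,\cV_k)\cong M_k$. The isomorphism of functors is \eqref{eq:compose}.
\end{proof}

\begin{rem}
In \cite[Section 6]{HLS}, the fundamental group of the complement of a complexified hyperplane arrangement acts on $\cM_\delta$. Each loop acts by a composition of window equivalences of adjacent pairs and their inverses. By Theorem \ref{bundles}, for generic $X$ the whole action is by compositions of mutation functors and their inverses.
\end{rem}

\section{Applications to general linear groups}

Let $G=\mathrm{GL}_n$, with standard representation $V$. We identify $t\in\bR$ with $(t,\dots,t)\in\M_\bR^W$, and take a neighbouring pair $\delta<\delta_0<\delta'$ with $\delta_0$ not regular.

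\subsection{Determinantal varieties}
Let $X=V^{\oplus a}\oplus(V^*)^{\oplus a}$ with $a>n$. This representation is generic, and $R$ is the coordinate ring of the $a\times a$ matrices of rank at most $n$. The polytope $\Delta_{\delta_0}$ is a cube, and the coordinates of $\chi+\rho$ are distinct. So for $\chi\in\cC_{\delta'}\setminus\cC_\delta$ the cone $\sigma_\chi$ is spanned by $(1,0,\dots,0)$, and
\[
p(\chi)=a-(n-1)-1=a-n.
\]
Thus $M_{\delta'}\sim\mu_{N_1}^{-(a-n)}(M_\delta)$. The same holds for the reversed pair, so the mutations at $N_1$ return to $M_\delta$ after $2(a-n)$ steps. Here only one Koszul complex is involved, and the corresponding description of the window shift is due to Donovan and Segal \cite{DS}.

\subsection{The framed Jordan quiver}
Let $X=\g\oplus V^{\oplus a}\oplus(V^*)^{\oplus a}$ with $a\ge2$. A point has closed orbit and trivial stabilizer if the vectors generate $V$, and the covectors generate $V^*$, under the given endomorphism. This fails in codimension $a$, so $X$ is generic. For dominant $\lambda$, the maximum of $\lambda$ on $\Delta_0$ is $\pair\rho\lambda+\frac a2\sum_i|\lambda_i|$. Hence $\cC_t$ consists of the dominant $\chi$ with $|\chi_i-t|\le a/2$ for all $i$, and $\delta_0\in a/2+\bZ$. If $\chi\in\cC_{\delta'}$ has exactly $j$ entries equal to $\delta_0+a/2$, then
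\[
\sigma_\chi=\{\lambda_1\ge\dots\ge\lambda_j\ge0=\lambda_{j+1}=\dots=\lambda_n\},\qquad p(\chi)=j(a-1).
\]
So the wall crossing consists of $n$ rounds of $a-1$ mutations, each round at a larger summand than the previous one.

Now take $n=a=2$ and $\delta_0=0$. Then
\[
M_\delta=R\oplus M(0,-1)\oplus M(-1,-1),\qquad M_{\delta'}=R\oplus M(1,0)\oplus M(1,1),
\]
and Theorem \ref{main} reads $M_{\delta'}\sim\mu^-_{R\oplus M(1,0)}\,\mu^-_R(M_\delta)$. The next proposition shows that neither assertion of \cite[Theorem 1.3]{HH}, the use of a single summand and the periodicity, extends to $\mathrm{GL}_2$.

\begin{prop}\label{nonperiodic}
In this example, for every $k\ge1$, neither $\mu_R^k(M_\delta)$ nor $\mu_R^{-k}(M_\delta)$ lies in $\add(M_\delta\oplus M_{\delta'})$.
\end{prop}

\begin{proof}
The point $(\operatorname{diag}(0,1),0,0)$ has closed orbit and stabilizer $\bT$. Its slice representation is $\Bbbk^2\oplus V^{\oplus2}\oplus(V^*)^{\oplus2}$, with $\bT$ acting trivially on $\Bbbk^2$. By Luna's slice theorem \cite{Lu1}, the completion $\widehat R$ of $R$ at the image of this point is the completion at the origin of
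\[
A\otimes A\otimes\Bbbk[u,v],\qquad A=\Bbbk[x,y,z,w]/(xy-zw).
\]
Every $M(\chi)$ becomes a direct sum of modules of rank one over $\widehat R$, one for each weight of $V(\chi)$. The modules $M(1,1)$ and $M(-1,-1)$ become the completions of $I\otimes I\otimes\Bbbk[u,v]$, where $I$ is one of the maximal Cohen--Macaulay ideals $(x,z)$ and $(x,w)$ of $A$.

All Betti numbers of $I$ equal $2$. So these two completions have Betti numbers $4,8,12,\dots$, and their $k$-th syzygies have rank $2k+1$. The syzygies are indecomposable, since over a complete Gorenstein local ring the syzygy of an indecomposable nonfree maximal Cohen--Macaulay module is again such a module.

Up to projective summands, right mutation at $R$ takes syzygies, and left mutation is its dual. Since $M(-1,-1)^*\cong M(1,1)$, the completions of both $\mu_R^{k}(M_\delta)$ and $\mu_R^{-k}(M_\delta)$ have an indecomposable summand of rank $2k+1>1$. By the Krull--Schmidt theorem, they are not summands of direct sums of modules of rank one.
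\end{proof}

\end{document}
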